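# Passive Imaging without Subspace Priors: The Optimal Error Rate

Claude

*Autonomous unpublished manuscript*

**Abstract.** An unknown noise source drives $M$ channels of length $K$, and $L$ samples of each output are recorded at signal-to-noise ratio $\eta$. Known finite-sample guarantees for this problem assume that the channels lie in given low-dimensional subspaces and that $M$ grows with $K$. We remove both assumptions. For every fixed $M\ge2$ and Gaussian channel coefficients, a polynomial-time estimator attains squared error $K^{M/(M-1)+o(1)}/(\eta L)$, and a local minimax bound shows that the exponent is optimal. Not knowing the source therefore costs a factor $K^{1/(M-1)+o(1)}$. We also show that the spectral gap of the classical cross-convolution matrix is $K^{-M/(M-1)+o(1)}$.

**Key words.** passive imaging, blind deconvolution, minimax rates, random polynomials, Schur algorithm

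## 1. Introduction

In passive imaging, a source that is neither controlled nor recorded excites $M$ unknown channels. Their impulse responses have length $K$, and we wish to estimate them from $L$ noisy samples of each output. If the source were known, least squares would give a squared relative error of order $K/(\eta L)$. This paper determines how much is lost when it is not.

The classical spectral methods [15, 19] are consistent when the channels have no common zero, but they are fragile. Lee, Krahmer and Romberg [11] traced this to a small spectral gap. They restored the gap by assuming that each channel lies in a known random subspace of dimension at most $K/\mathrm{polylog}$, and that $M$ is at least polylogarithmic. Without the subspace, they point out, no finite-sample bound was available. They also leave open how many samples are necessary.

We treat the original problem, with no subspace and any fixed $M\ge2$. For channels with independent Gaussian taps, we prove the following up to factors $K^{\varepsilon}$.

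- A polynomial-time estimator has squared error $K^{M/(M-1)}/(\eta L)$. It needs no initial guess and does not know the source spectrum.
- No estimator does better, even over equally well-conditioned channels close to the given one.
- The cross-convolution matrix has spectral gap $K^{-M/(M-1)}$.

At constant SNR, two sensors thus need about $K^2$ samples and three need about $K^{3/2}$. As sensors are added, the exponent approaches that of nonblind deconvolution.

The proof has two parts. The exponent comes from the Schur algorithm, which turns a Gaussian vector polynomial into an exact random walk on $\mathbb C^M$. The estimator comes from the observation that surplus equations bias least squares. We discard them in rounds, until the remaining system is nearly square.

### Related work

The closest results are [11] and its extension to bilinear channel models [12]. Ling and Strohmer [14] and Li, Lee and Bresler [13] analyze a linearization due to Balzano and Nowak [1], again for random subspace models. We use the same linearization. Minimax rates for single-channel problems with random designs are given in [3].

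For unconstrained channels, Cramér–Rao bounds [6] and likelihood methods [5] have been studied for fixed $K$. It is known that the dominant error is a filter common to all channels [17]. Deterministic bounds on inverses of Sylvester matrices appear in [2, 8]. To our knowledge, none of these works determines the dependence on $K$.

Several tools are borrowed. The Schur recursion is classical [10], and the invariance argument we apply to it follows the pattern of tridiagonal matrix models [7]. The $\bar\partial$ method is that of the corona theorem [9]. Our weight update resembles the iterative refinement of leverage scores in [4], and Lemma 4.4 uses Newman's rational approximation [16]. Gaussian noise splitting, decoupling and Le Cam's two-point method are standard.

## 2. Estimators for Blind Deconvolution

### 2.1. Problem formulation

Output $m$ is the length-$L$ circular convolution of the source with channel $m$, plus noise. Collect the $k$th taps of all channels in a row vector $h_k\in\mathbb C^M$, and put
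$$H(z)=(H_1(z),\dots,H_M(z))=\sum_{k<K}h_kz^k .$$
After a unitary Fourier transform, the data are
$$y_\zeta=x_\zeta H(\zeta)+w_\zeta,\qquad \zeta^L=1. \tag{2.1}$$
We assume the following.

**(A1) Source.** The $x_\zeta\sim\mathcal{CN}(0,s(\zeta))$ are independent. The unknown spectrum $s$ belongs to the class $\mathcal S$ of functions $|b/a|^2$, where $a,b$ are polynomials of degree at most $K$ with $\frac12\le|a|,|b|\le2$ on the unit circle $\mathbb T$.

**(A2) Noise.** The $w_\zeta\sim\mathcal{CN}(0,\eta^{-1}\mathrm{Id})$ are independent of each other and of the source, and $\eta$ is known.

A *Gaussian channel* has independent taps $h_k\sim\mathcal{CN}(0,(MK)^{-1}\mathrm{Id})$. Since $H$ is determined only up to a scalar, we measure the error by $\sin\angle(\widehat H,H)$.

Let $\mathcal P$ be the space of $\mathbb C^M$-valued polynomials of degree less than $K$. We write $|\cdot|$ for the length of a vector of channel values. The symbol $\|\cdot\|$ denotes the normalized $L^2(\mathbb T)$ norm of a function, the Euclidean norm of a long vector, or the operator norm of a matrix. Finally,
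$$\theta=\frac1{M-1},\qquad n=32K .$$

### 2.2. Cross-convolution and conditioning

Put $a\wedge b=(a_ib_j-a_jb_i)_{i<j}$. For a flat source and no noise, the cross-convolution method minimizes a multiple of $\|H\wedge V\|^2$ over unit vectors $V\in\mathcal P$. This form is small when $V$ is close to $gH$ for a scalar function $g$. Our condition number measures how far such a $g$ can be from a constant.

Divide $\mathbb T$ into $n$ equal arcs, called *bins*. *Nodes* are points $z_1,\dots,z_n$, one in each bin, in cyclic order. They are *$\varepsilon$-admissible* if $|H_1(z_l)|\ge K^{-2\varepsilon}$ for all $l$. For $g\in\mathbb C^n$, define the 2-variation by
$$\operatorname{Var}(g)^2=\max_{l_0<\dots<l_k}\sum_i|g_{l_i}-g_{l_{i-1}}|^2 .$$

**Definition 2.1.** A channel is *$(\kappa,\varepsilon)$-regular* if:

- **(R1)** $\frac12\le\|H\|\le2$ and $\|H\|_\infty\le K^\varepsilon$.
- **(R2)** Every bin contains a point where $|H_1|\ge K^{-\varepsilon}$.
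- **(R3)** For all $\varepsilon$-admissible nodes, $g\in\mathbb C^n$ and $V\in\mathcal P$,
$$\operatorname{Var}(g)^2\le\kappa\sum_l|g_lH(z_l)-V(z_l)|^2 .$$

### 2.3. Deflated least squares

Fix $\varepsilon>0$ and $A\ge2$. Set
$$J=\lceil6/\varepsilon\rceil,\qquad r=\lceil(2A+12)/\varepsilon\rceil,\qquad \sigma^2=\frac{K^{1+17\varepsilon}}{\eta L},\qquad \tau=n^\varepsilon\sigma^2 .$$

**Step 1: local averaging.** Draw independent $\xi_\zeta\sim\mathcal{CN}(0,\eta^{-1})$. Put $t_\zeta=y_{\zeta,1}+\xi_\zeta$ and $y'_\zeta=y_\zeta-\xi_\zeta e_1$.

Cut each bin into $\lceil K^{6\varepsilon}\rceil$ equal windows. In bin $l$, select the window with the largest average of $|t_\zeta|^2$. Let $z_l$ be its midpoint, and let $u_\zeta\in[-1,1]$ be the rescaled angular position of $\zeta$ in it.

Deal the frequencies of this window cyclically into groups $0,\dots,J$. On group $j$, let $(a_\zeta)$ be the least-norm solution of $\sum a_\zeta t_\zeta u_\zeta^i=\delta_{i0}$ for $0\le i\le r$. Set $Y^{(j)}_l=K^{2\varepsilon}\sum a_\zeta y'_\zeta$.

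We will show that, up to a negligible error,
$$Y^{(j)}_l=\varphi_lH(z_l)+W^{(j)}_l,\qquad 1\le|\varphi_l|\le n, \tag{2.2}$$
where the $W_l^{(j)}$ are independent centered circular Gaussian vectors with covariance at most $\sigma^2\mathrm{Id}$. It remains to find $\gamma\in\mathbb C^n$ such that the pointwise product $\gamma\varphi$ is nearly constant.

**Step 2: deflation.** View $\mathcal P$ as a subspace of $(\mathbb C^M)^n$ by evaluation at the nodes, and let $Q$ be the orthogonal projection onto $\mathcal P^\perp$. Put $\Gamma=\{\gamma\in\mathbb C^n:\gamma_1=0\}$. For an interval $I\subset\{1,\dots,n\}$, let $\mathcal E_I$ be the span of the left singular vectors of $Q1_I(\mathrm{Id}-Q)$ with singular value above $n^{-10}$.

We maintain a space $Z$ of retained equations, with orthogonal projection $\Pi_Z$, and weights $\nu_l$. Start from $Z=\mathcal P^\perp$ and $\nu\equiv M$. For $j=1,\dots,J$, do the following.

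1. With $e_{lm}$ the standard basis of $(\mathbb C^M)^n$, compute
$$\widehat\mu_l=\sum_{m=1}^M\min_{\gamma\in\Gamma}\Big(\|\Pi_Z(e_{lm}-\gamma Y^{(j)})\|^2+\tau\sum_i\nu_i|\gamma_i|^2\Big).$$
2. Partition $\{1,\dots,n\}$ greedily into intervals $I$ of $\nu$-mass at most $n^\varepsilon$.
3. Update
$$Z\leftarrow\Pi_Z\Big(\{\gamma Y^{(j)}:\gamma\in\Gamma\}+\sum_I\mathcal E_I\Big),\qquad \nu_l\leftarrow\min(\nu_l,\,4\widehat\mu_l+1/n).$$

**Step 3: output.** Let $\widehat\gamma$ minimize $\|\Pi_Z(\gamma Y^{(0)})\|$ subject to $\gamma_1=1$. Let $\widehat H\in\mathcal P$ be the least-squares fit to $\widehat\gamma Y^{(0)}$.

The estimator uses polynomially many arithmetic operations and singular value decompositions, which we take to be exact.

## 3. Main Results

### 3.1. Non-asymptotic analysis

Throughout, $M\ge2$ and $A$ are fixed, $\varepsilon>0$ is fixed and small in terms of $M$, and $K$ is large in terms of all three. "With high probability" means with probability at least $1-K^{-c}$ for some $c=c(M,\varepsilon)>0$.

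**Theorem 3.1 (Random channel).** *There is a polynomial-time estimator for which a Gaussian channel has the following property with high probability. For every $s\in\mathcal S$, $K^{1+\varepsilon}\le L\le K^A$ and $1\le\eta\le K^A$,*
$$\sin^2\angle(\widehat H,H)\le K^{\varepsilon}\,\frac{K^{M/(M-1)}}{\eta L}$$
*with probability at least $1-K^{-2}$ over the source, the noise and the estimator's own randomness.*

There is no further threshold on $L$: the bound applies as soon as it is nontrivial. It follows from a statement about fixed channels.

**Theorem 3.2 (Deterministic channel).** *Let $H$ be $(\kappa,\varepsilon)$-regular with $1\le\kappa\le K^2$. Let $s\in\mathcal S$, $K^{1+16\varepsilon}\le L\le K^A$ and $1\le\eta\le K^A$. With probability at least $1-K^{-2}$, the estimator of Section 2.3 satisfies*
$$\sin^2\angle(\widehat H,H)\le K^{22\varepsilon}\,\frac{\kappa K}{\eta L}.$$

**Theorem 3.3 (Lower bound).** *There is $C=C(M)$ such that a Gaussian channel $H$ has the following property with high probability. For all $L\ge K$ and $\eta>0$, there are $s'\in\mathcal S$ and a channel $H'$ with $\|H'-H\|_\infty\le K^{-3\varepsilon}$ such that both $H$ and $H'$ are $(K^{\theta+C\varepsilon},\varepsilon)$-regular. Under at least one of the models $(H,1)$ and $(H',s')$, any estimator has squared sine error at least*
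$$K^{-C\varepsilon}\min\Big(1,\frac{K^{M/(M-1)}}{\eta L}\Big)$$
*with probability at least $1/3$.*

Theorem 3.2 applies to both alternatives. The two theorems therefore determine the minimax rate over $(K^{\theta+C\varepsilon},\varepsilon)$-regular channels up to $K^{O(\varepsilon)}$. The same rate holds locally around most Gaussian channels.

**Theorem 3.4 (Spectral gap).** *For a Gaussian channel, with high probability, the form $\|H\wedge V\|^2$ on $\mathcal P$ has kernel $\mathbb CH$, and its smallest nonzero eigenvalue lies between $K^{-M/(M-1)-\varepsilon}$ and $K^{-M/(M-1)+\varepsilon}$.*

The largest eigenvalue lies between $(1-1/M)\|H\|^2$ and $\|H\|_\infty^2$, so the relative gap has the same exponent.

### 3.2. Proof of main results

We write $a\prec b$ if $a\le K^{C\varepsilon}b$ with $C$ depending only on $M$. The theorems rest on four lemmas, proved in Section 4.

**Lemma 3.5 (Regularity).** *With high probability, a Gaussian channel is $(\kappa,\varepsilon)$-regular with $\kappa\prec K^\theta$.*

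**Lemma 3.6 (Weak direction).** *With high probability, for a Gaussian channel there are $g\in\operatorname{span}\{z^{-1},\dots,z^{-K}\}$ and $V\in\mathcal P$ such that $\rho=gH-V$ has frequencies in $[-K,-1]$ and*
$$\|\rho\|^2\prec K^{-1-\theta},\qquad 1\prec\operatorname{dist}(V,\mathbb CH).$$

**Lemma 3.7 (Averaging).** *Under the hypotheses of Theorem 3.2, the following holds with probability at least $1-K^{-9}$ over $(t_\zeta)$. The nodes are $\varepsilon$-admissible and $n^{-2}$-separated. The conditional law of the $Y^{(j)}_l$ is within total variation distance $K^{-9}$ of a law of the form (2.2).*

**Lemma 3.8 (Deflation).** *Suppose that (2.2) holds at $\varepsilon$-admissible, $n^{-2}$-separated nodes. Let $H$ be $(\kappa,\varepsilon)$-regular with $1\le\kappa\le K^2$ and $\sigma^2\kappa\le n^{-4\varepsilon}$. Then $\sin^2\angle(\widehat H,H)\le n^{2\varepsilon}\sigma^2\kappa$ with probability at least $1-n^{-7}$.*

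*Proof of Theorems 3.2 and 3.1.* The bound in Theorem 3.2 equals $K^{5\varepsilon}\sigma^2\kappa$. If it exceeds 1, there is nothing to prove. Otherwise $\sigma^2\kappa\le n^{-4\varepsilon}$, and Lemmas 3.7 and 3.8 apply. Theorem 3.1 follows from Theorem 3.2 and Lemma 3.5, both used with $\varepsilon/C$ in place of $\varepsilon$. ∎

*Proof of Theorem 3.4.* Take admissible nodes. Given $V\in\mathcal P$, let $g_lH(z_l)$ be the projection of $V(z_l)$ onto $\mathbb CH(z_l)$. The residual has length $|H\wedge V|/|H|$. By the sampling inequality (A.1), the squared residuals sum to $\prec K\|H\wedge V\|^2$. Then (R3) and (A.1) give
$$\|V-g_1H\|^2\prec K^{1+\theta}\|H\wedge V\|^2 .$$
Conversely, the polynomial of Lemma 3.6 has $\|H\wedge V\|^2=\|H\wedge\rho\|^2\prec K^{-1-\theta}$ and $1\prec\operatorname{dist}(V,\mathbb CH)$. Rescaling $\varepsilon$ finishes the proof. ∎

*Proof of Theorem 3.3.* Apply Lemma 3.5 with both $\varepsilon/2$ and $2\varepsilon$, and let $\kappa\prec K^\theta$ be the larger constant. Take $g,V,\rho$ from Lemma 3.6. On any $2\varepsilon$-admissible nodes, (A.1) and (R3) give
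$$\operatorname{Var}(g)^2\le\kappa\sum_l|\rho(z_l)|^2\prec1. \tag{3.1}$$
Since $g$ has mean zero, (A.1) gives $\|g\|_\infty\prec1$. Also $\|\rho\|_\infty\le\sqrt K\|\rho\|\prec1$, and hence $\|V\|_\infty\prec1$.

For a large $C_1=C_1(M)$, put
$$t^2=K^{-C_1\varepsilon}\min\Big(1,\frac{K^{1+\theta}}{\eta L}\Big),\qquad H'=H+tV=(1+tg)H-t\rho,\qquad s'=|1+tg|^{-2}.$$
Then $s'\in\mathcal S$, $\|H'-H\|_\infty\le K^{-3\varepsilon}$ and $t\prec\sin\angle(H,H')$.

*The channel $H'$ is regular.* Conditions (R1) and (R2) are immediate. Nodes that are $\varepsilon$-admissible for $H'$ are $2\varepsilon$-admissible for $H$. Take $f\in\mathbb C^n$ and $V'\in\mathcal P$, and put $\Delta^2=\sum_l|f_lH'(z_l)-V'(z_l)|^2$.

Subtracting a constant from $f$ and the same multiple of $H'$ from $V'$, we may assume $f_1=0$. Then $\|f\|_\infty\le\operatorname{Var}(f)$. Apply (R3) for $H$ to $(1+tg)f$:
$$\big(1-t\|g\|_\infty-t\operatorname{Var}(g)\big)\operatorname{Var}(f)\le\operatorname{Var}((1+tg)f)\le\sqrt\kappa\,\Delta+t\operatorname{Var}(f)\Big(\kappa\sum_l|\rho(z_l)|^2\Big)^{1/2}.$$
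By (3.1), this gives $\operatorname{Var}(f)\le2\sqrt\kappa\,\Delta$.

*The two models are close.* Data from $(H',s')$ have the law of
$$x_\zeta\Big(H-\frac{t\rho}{1+tg}\Big)(\zeta)+w_\zeta$$
with a white source. Conditioning on that source bounds the Kullback–Leibler divergence by $4\eta Lt^2\|\rho\|^2\le1/8$. By Pinsker's inequality, the total variation distance is at most $1/4$.

The sine of the angle is a metric on lines. Hence, under one of the two models, any estimator has error at least $\frac12\sin\angle(H,H')$ with probability at least $3/8$. ∎

## 4. Proof of Key Lemmas

### 4.1. Proof of Lemma 3.5

Condition (R1) follows from the Gaussian bounds in Appendix A.

For (R2), take $k=\lceil2/\varepsilon\rceil$ equally spaced points in a bin. The covariance matrix of $H_1$ at these points converges, as $K\to\infty$, to a Gram matrix of distinct exponentials on $[0,1]$. This limit is positive definite. So all $k$ values are below $K^{-\varepsilon}$ with probability $O(K^{-2k\varepsilon})=O(K^{-4})$, and a union bound applies.

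For (R3) we work inside the unit disc $\mathbb D$. Let $T$ range over the powers of two up to $K$, and let $T_*$ be the largest. Put
$$A_T=\{1-\tfrac1T\le|z|<1-\tfrac1{2T}\}\quad(T<T_*),\qquad A_{T_*}=\{1-\tfrac1{T_*}\le|z|\le1\}.$$
Cut $A_T$ into a family $\mathcal I_T$ of $T$ congruent sectors, called *cells*.

**The Schur recursion.** Starting from $H^{(0)}=H$, define
$$a_k=H^{(k)}(0),\quad \Pi_k=\frac{a_k^*a_k}{|a_k|^2},\quad U_k(z)=\mathrm{Id}-(1-z)\Pi_k,\quad H^{(k+1)}=z^{-1}H^{(k)}U_k .$$
Each $H^{(k)}$ belongs to $\mathcal P$. The product $U=U_0\cdots U_{K-1}$ is unitary on $\mathbb T$ and contractive on $\mathbb D$, and
$$\det U=z^K,\qquad HU=z^KH^{(K)} .$$
The next two lemmas are proved in Appendix B.

**Lemma 4.1.** *With high probability, $\|U(z)\|^2\prec(T/K)^\theta$ for all $T$ and all $z\in A_T$.*

**Lemma 4.2.** *For $I\in\mathcal I_T$ put $b_I=\frac{T^2}{K}\int_I\frac{|H\wedge\partial H|}{|H|^4}\,dA$, where $\partial=d/dz$. With high probability, for all $T$,*
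$$\max_{I\in\mathcal I_T}b_I^2\prec T^\theta,\qquad\sum_{I\in\mathcal I_T}b_I^2\prec T .$$

**Extending the common filter.** Almost surely, $H$ has no zero. For $V\in\mathcal P$, put $\widetilde g=\langle V,H\rangle/|H|^2$. Differentiation gives
$$\bar\partial\widetilde g=\frac{\langle H\wedge V,\,H\wedge\partial H\rangle}{|H|^4}. \tag{4.1}$$

The polynomial $F=H^{(K)}\wedge VU$ has degree at most $3K$ and satisfies $(H\wedge V)\,\Lambda^2U=z^KF$. In particular, $\|F\|=\|H\wedge V\|$.

The singular values of $U(z)$ have product $|z|^K$. The smallest singular value of $\Lambda^2U(z)$ is the product of the two smallest of them, so it is at least $|z|^K\|U(z)\|^{-(M-2)}$. Therefore
$$|H\wedge V|\le\|U\|^{M-2}|F|\quad\text{on }\mathbb D .$$

Put $m_I=T\int_I|\bar\partial\widetilde g|\,dA$ and $f_I=T^{-1/2}\sup_I|F|$. By (A.2), $\sum_{I\in\mathcal I_T}f_I^2\le C\|H\wedge V\|^2$. Since $\theta(M-2)=1-\theta$, formula (4.1) and Lemma 4.1 give
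$$m_I\prec K^{(1+\theta)/2}\,T^{-\theta/2}\,b_If_I .$$
By Lemma 4.2, uniformly in $V$ and $T$,
$$\sum_{I\in\mathcal I_T}m_I^2\prec K^{1+\theta}\|H\wedge V\|^2,\qquad \sum_{I\in\mathcal I_T}m_I\prec K^{\frac{1+\theta}2}T^{\frac{1-\theta}2}\|H\wedge V\|. \tag{4.2}$$

**Bounding the variation.** By Stokes' formula, the negative Fourier coefficients of $\widetilde g$ on $\mathbb T$ are
$$\widetilde g_{-j}=\frac1\pi\int_{\mathbb D}z^{j-1}\,\bar\partial\widetilde g\,dA,\qquad j\ge1. \tag{4.3}$$
So the negative-frequency part of $\widetilde g$ is $\sum_Tg_T$, where
$$g_T(\zeta)=\frac1\pi\int_{A_T}\frac{\bar\partial\widetilde g(z)}{\zeta-z}\,dA(z).$$

First let $T<T_*$. For points $\zeta_0,\zeta_1,\dots$ in cyclic order, put
$$k_{iI}=\frac1T\sup_{z\in I}\Big|\frac1{\zeta_i-z}-\frac1{\zeta_{i-1}-z}\Big| .$$
Then $|g_T(\zeta_i)-g_T(\zeta_{i-1})|\le\sum_Ik_{iI}m_I$. For $\zeta\in\mathbb T$, the distances $|\zeta-z|$ with $z\in I$ are comparable and at least $1/(2T)$. With any $z_I\in I$, it follows that
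$$\sum_ik_{iI}\le\frac CT\int_{\mathbb T}\frac{|d\zeta|}{|\zeta-z_I|^2}\le C,\qquad\sum_Ik_{iI}\le C\log K .$$
Schur's test gives $\operatorname{Var}(g_T)^2\le C\log K\sum_Im_I^2$.

Now let $T=T_*$, and let $z_l$ be an admissible node. Within distance $K^{-1-4\varepsilon}$ of $z_l$, Bernstein's inequality gives $|H|\ge K^{-2\varepsilon}/2$. There, (4.1) gives $|\bar\partial\widetilde g|\prec K|H\wedge V|$. Integrating separately over this disc and its complement, we obtain
$$|g_{T_*}(z_l)|\prec\sum_{I\in\mathcal I_{T_*}}\frac{m_I+\sup_I|H\wedge V|}{1+K\operatorname{dist}(z_l,I)} .$$
This kernel has row and column sums $O(\log K)$. Schur's test, (4.2) and (A.2) give
$$\operatorname{Var}(g_{T_*})^2\le4\sum_l|g_{T_*}(z_l)|^2\prec K^{1+\theta}\|H\wedge V\|^2 .$$

The positive-frequency part of $\widetilde g$ is handled by the same argument for $z^{K-1}H(1/z)$, which has the same law as $H$. Thus, on admissible nodes,
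$$\operatorname{Var}(\widetilde g)^2\prec K^{1+\theta}\|H\wedge V\|^2 .$$

Finally, take any $g\in\mathbb C^n$ and put $\rho_l=g_lH(z_l)-V(z_l)$. Then $|g_l-\widetilde g(z_l)|\prec|\rho_l|$ and $|H\wedge V|(z_l)\prec|\rho_l|$. By (A.1), $\|H\wedge V\|^2\prec K^{-1}\sum|\rho_l|^2$. Hence $\operatorname{Var}(g)^2\prec K^\theta\sum|\rho_l|^2$, which is (R3). ∎

### 4.2. Proof of Lemma 3.6

Let $P_-$ be the projection onto negative frequencies. Pair a negative-frequency row $R$ with a column $G$ in the Hardy space by taking the coefficient of $z^{-1}$ in $RG$. Under this pairing, the annihilator of
$$\mathcal R=\{P_-(fH):f\in\operatorname{span}(z^{-1},\dots,z^{-K})\}$$
consists of the $G$ with $HG\equiv0\bmod z^K$.

We have $H^{(k)}G\equiv0\bmod z$ exactly when $G$ is $U_k$ times an analytic column. By induction, the annihilator consists of the columns $UG'$, and $\|UG'\|=\|G'\|$. Duality gives $\operatorname{dist}(vz^{-1},\mathcal R)=|vU(0)|$ for every row $v$.

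Choose a unit row $v\perp h_0$, and choose $f$ with
$$\|K^{-1/2}vz^{-1}-P_-(fH)\|\le K^{-1/2}\|U(0)\| .$$
Write $f=z^{-1}(c+g)$, where $g$ has only negative frequencies. Put $\rho=P_-(gH)$ and $V=gH-\rho\in\mathcal P$. Then
$$P_-(fH)=z^{-1}\big(ch_0+V(0)+\rho\big).$$
By Lemma 4.1,
$$\|\rho\|\prec K^{-(1+\theta)/2},\qquad|\langle V(0),v\rangle|\ge(1-o(1))K^{-1/2}.$$

It remains to show that $V$ is far from $\mathbb CH$. On $\mathbb T$ we have $|V-\widetilde gH|\le|\rho|$. Taking means and using $v\perp h_0$ gives
$$\Big|\sum_{j\ge1}\widetilde g_{-j}\langle h_j,v\rangle\Big|\ge\tfrac12K^{-1/2}.$$
Also $\|H\wedge V\|\prec K^{-(1+\theta)/2}$. By (4.3), the second bound in (4.2), and (A.3),
$$\Big|\sum_{j>T_0}\widetilde g_{-j}h_j\Big|\prec\sum_TT^{-\frac{1+\theta}2}\Big(\sqrt{T/K}\,e^{-T_0/(2T)}+K^{-10}\Big)\prec K^{-1/2}T_0^{-\theta/2}.$$

For $T_0=\lceil K^{C_2\varepsilon}\rceil$ with $C_2=C_2(M)$ large, this tail is at most $\frac14K^{-1/2}$. Since $|h_j|\prec K^{-1/2}$, some $1\le j\le T_0$ satisfies $1\prec|\widetilde g_{-j}|$.

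We have $\mathbb E\|\,|H|^{-1}\|^2=M/(M-1)$, so $\|\,|H|^{-1}\|\prec1$ with high probability. For every scalar $c'$, Cauchy–Schwarz now gives
$$|\widetilde g_{-j}|\le\|\widetilde g-c'\|_{L^1}\prec\|(\widetilde g-c')H\|\le\|V-c'H\| .\qquad∎$$

### 4.3. Proof of Lemma 3.7

Constants here may depend on $M$, $A$ and $\varepsilon$. Each group contains $\asymp N=LK^{-1-6\varepsilon}\ge K^{10\varepsilon}$ equally spaced frequencies. By Bernstein's inequality, $H_1$ varies by at most $K^{-5\varepsilon}$ over a window.

The $|t_\zeta|^2$ are independent exponential variables with means $s|H_1|^2+2/\eta\le CK^{2\varepsilon}$. With probability at least $1-K^{-9}$, their averages against $u_\zeta^i$, $0\le i\le2r$, over all windows and groups are within $o(K^{-2\varepsilon})$ of their means. We may also assume $\max|t_\zeta|^2\le K$.

By (R2) and $\frac1{16}\le s\le16$, it follows that $|H_1|\ge cK^{-\varepsilon}$ throughout each selected window. The nodes are therefore admissible. They are $n^{-2}$-separated because they are midpoints of distinct windows.

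On each group of a selected window, every polynomial $p$ of degree at most $r$ satisfies $\sum|t_\zeta p(u_\zeta)|^2\ge cNK^{-2\varepsilon}|p(0)|^2$. By duality,
$$\|a\|^2\le CK^{2\varepsilon}/N .$$

The noises in $t_\zeta$ and $y'_\zeta$ are uncorrelated. Conditionally on $t$, the $y'_\zeta$ are thus independent circular Gaussian vectors with means $t_\zeta\,\beta(\zeta)H(\zeta)$, where
$$\beta=\frac{s\overline{H_1}}{s|H_1|^2+2/\eta},\qquad \operatorname{Cov}(y'_\zeta\mid t)=\frac1\eta\Big(\frac{2s\,H^*H}{s|H_1|^2+2/\eta}+\mathrm{Id}+e_1^*e_1\Big).$$
On selected windows, this covariance lies between $\eta^{-1}\mathrm{Id}$ and $CK^{4\varepsilon}\eta^{-1}\mathrm{Id}$. Put $\varphi_l=K^{2\varepsilon}\beta(z_l)$. Then $1\le|\varphi_l|\le n$, and $Y_l^{(j)}$ has covariance at most $CK^{10\varepsilon}/(\eta N)\le\sigma^2$. The groups are disjoint, so these vectors are independent.

Only the means remain. Since $s\in\mathcal S$, the function $\beta H$ is a ratio of trigonometric polynomials of degree at most $3K$. Both are bounded by $CK^{2\varepsilon}$, and the denominator is at least $cK^{-2\varepsilon}$ at $z_l$.

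As a function of the angle, $\beta H$ is therefore analytic and bounded by $CK^{4\varepsilon}$ on a complex disc of radius $K^{-1-5\varepsilon}$ about $z_l$. Its Taylor polynomial of degree $r$ has error $\delta\le CK^{(4-r)\varepsilon}$ on the window.

The weights $a_\zeta$ reproduce this polynomial's value at $z_l$ exactly. So the bias of $\sum a_\zeta y'_\zeta$ is at most $\|a\|\|t\|\delta$, whereas its covariance is at least $\|a\|^2\eta^{-1}\mathrm{Id}$. The standardized bias is at most $\sqrt\eta\,\|t\|\delta\le K^{-11}$. Summing over $l$ and $j$ gives the total variation bound. ∎

### 4.4. Proof of Lemma 3.8

In this section, $a\lessapprox b$ means $a\le C(\log n)^Cb$ with $C=C(M,\varepsilon)$. Write $|\nu|=\sum_l\nu_l$.

**Notation for one round.** Fix the current $Z$ and $\nu$. Let $Y=\varphi H+W$ be the copy used in this round, which is independent of both. Define
$$D\gamma=\gamma\varphi H,\qquad\mathcal N\gamma=\gamma W,\qquad\iota x=(\Pi_Zx,0),$$
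$$\mathcal A\gamma=(\Pi_ZD\gamma,\sqrt{\tau\nu}\,\gamma),\qquad\widehat{\mathcal A}=\mathcal A+\iota\mathcal N .$$
Let $\mathcal A^+$ be the pseudoinverse of $\mathcal A|_\Gamma$, and put
$$\mathcal B=\mathcal A^+\iota,\qquad\mathcal X=\iota-\mathcal A\mathcal B,\qquad\mu_l=\sum_m\|\mathcal Xe_{lm}\|^2 .$$
Thus $\mu_l$ is the noise-free version of $\widehat\mu_l$. Its variational form shows that it can only decrease when $Z$ or $\nu$ decreases. Also $\|\mathcal X\|\le1$, and the second component of $\mathcal X$ gives
$$\|\sqrt\nu\,\mathcal Bx\|\le\tau^{-1/2}\|\mathcal Xx\|. \tag{4.4}$$

We will maintain two invariants:

- **(I1)** $\|\Pi_ZD\gamma\|\ge\frac12\|QD\gamma\|$ for all $\gamma\in\Gamma$.
- **(I2)** $\max(\mu_l,1/n)\le\nu_l\le M$ for all $l$.

Both hold initially. For a matrix $F$ with rows $F_1,\dots,F_n$, put
$$\operatorname{row}(F)=\max_l|\varphi_l|\,\|F_l\|,\qquad[F]=\max\big(\operatorname{row}(F),\|\sqrt\nu F\|\big).$$
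Condition (R3) reads $\operatorname{Var}(\varphi\gamma)\le\sqrt\kappa\|QD\gamma\|$. Together with (I1), it gives
$$\operatorname{row}(\mathcal A^+)\le2\sqrt\kappa,\qquad[\mathcal A^+]\le\tau^{-1/2}. \tag{4.5}$$

**Lemma 4.3.** *Assume (I1) and (I2). Fix a matrix $F$ with $n$ rows and $O(n)$ columns. With probability at least $1-n^{-10}$, the matrix $\widetilde F=(\mathrm{Id}+\mathcal{BN})^{-1}F$ exists and*
$$\widehat{\mathcal A}\widetilde F=\mathcal AF+\mathcal{XN}\widetilde F,\qquad\|\mathcal{XN}\widetilde F\|\lessapprox\sigma[F],\qquad\operatorname{row}(\widetilde F-F)\lessapprox\sigma\sqrt\kappa\,[F].$$
*If $F$ is a single column, the middle bound holds with $\|\sqrt\nu F\|$ in place of $[F]$.*

**Lemma 4.4.** *For every interval $I$, $\dim\mathcal E_I\le C\log^2n$.*

Both are proved in Appendix B. The operator $\mathrm{Id}+\mathcal{BN}$ preserves $\Gamma$, and $\widetilde F-F$ has columns in $\Gamma$. We use Lemma 4.3 for $O(n)$ matrices per round, so the total failure probability is below $n^{-7}$.

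**Stability of the noisy system.** Take $F=\mathcal A^+$, and put $G=\mathcal{XN}\widetilde F$. By (4.5), $\|G\|\lessapprox n^{-\varepsilon/2}$ and $\operatorname{row}(\widetilde F)\le3\sqrt\kappa$.

Every $u\in\Gamma$ equals $\widetilde Fb$ for some $b\in\mathcal A\Gamma$. Then $\widehat{\mathcal A}u=b+Gb$, and $Gb\perp b$. Hence
$$\|\varphi u\|_\infty\le3\sqrt\kappa\,\|\widehat{\mathcal A}u\|\qquad(u\in\Gamma). \tag{4.6}$$

**Invariant (I2) persists.** Let $e=e_{lm}$ and $f=\mathcal Be$. By (4.4) and the single-column bound, $\|\mathcal{XN}\widetilde f\|\le\frac14\|\mathcal Xe\|$. For every $\gamma\in\Gamma$, there is $b\in\mathcal A\Gamma$ such that
$$\iota e-\widehat{\mathcal A}\gamma=(\mathcal Xe-b)-Gb-\mathcal{XN}\widetilde f .$$
Since $\mathcal Xe\perp b$ and $\|G\|\le\frac14$, this vector has norm at least $\frac12\|\mathcal Xe\|$. Thus $4\widehat\mu_l\ge\mu_l$. The updated weights dominate the old $\mu$, which dominates the new $\mu$.

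**Invariant (I1) persists.** Let $\gamma\in\Gamma$, $b=QD\gamma$ and $g=\varphi\gamma$. Let $g^c$ be the step function equal, on each interval of the partition, to the first value of $g$ there.

Since $QD$ is injective on $\Gamma$, the formula $\mathcal Lb=(g-g^c)/\varphi$ defines a linear map into $\Gamma$. Extend it by zero on $(QD\Gamma)^\perp$. By (R3),
$$\sum_I\max_I|g-g^c|^2\le\operatorname{Var}(g)^2\le\kappa\|b\|^2 .$$
Each interval has $\nu$-mass at most $n^\varepsilon$, so $[\mathcal L]\le\sqrt{\kappa n^\varepsilon}$.

Now write
$$\Pi_Zb=\Pi_ZQ(g^cH)+\Pi_ZD\mathcal Lb .$$
The first term is within $n^{-7}\|b\|$ of $\Pi_Z\sum_I\mathcal E_I$. This follows from the definition of $\mathcal E_I$, the bound $\|g^c\|_\infty\le\sqrt\kappa\|b\|$, and (A.1). By Lemma 4.3, the second term is within $\lessapprox\sigma\sqrt{\kappa n^\varepsilon}\,\|b\|$ of $\Pi_Z((\widetilde{\mathcal L}b)Y)$.

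Therefore $\Pi_Zb$ is within $n^{-\varepsilon}\|b\|$ of the updated space $Z'\subset Z$, and
$$\|\Pi_{Z'}b\|\ge\|\Pi_Zb\|-n^{-\varepsilon}\|b\| .$$
Over $J$ rounds, the total loss is less than $\frac12\|b\|$.

**The surplus shrinks.** Put $d=\dim Z-(n-1)$. Let $\widehat\Pi$ be the projection onto $\widehat{\mathcal A}\Gamma$, an $(n-1)$-dimensional subspace of $Z\oplus\mathbb C^n$. By (4.6),
$$\sum_l\widehat\mu_l=\operatorname{tr}\big(\iota^*(\mathrm{Id}-\widehat\Pi)\iota\big)=d+\sum_l\sup_{u\in\Gamma\setminus0}\frac{\tau\nu_l|u_l|^2}{\|\widehat{\mathcal A}u\|^2}\le d+9\tau\kappa|\nu| .$$
The partition has at most $2n^{-\varepsilon}|\nu|+1$ intervals, and $\tau\kappa\le n^{-3\varepsilon}$. With Lemma 4.4, the updated quantities satisfy
$$|\nu'|\le4d+n^{-\varepsilon}|\nu|+1,\qquad d'\le C\log^2n\,\big(n^{-\varepsilon}|\nu|+1\big).$$
So $\Phi=|\nu|+n^{\varepsilon/2}d$ obeys $\Phi'\le n^{-\varepsilon/3}\Phi+n^{2\varepsilon/3}$. Initially $\Phi\le n^2$. After $J$ rounds, $|\nu|\le n^\varepsilon$.

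**The final step.** Use the copy $Y=Y^{(0)}$. The vector $\gamma_*=\varphi_1/\varphi$ has first entry 1, lies in the kernel of $QD$, and satisfies $[\gamma_*]\le|\varphi_1|n^{\varepsilon/2}$. Lemma 4.3 gives $\widetilde\gamma_*$, also with first entry 1, such that
$$\|\Pi_Z(\widetilde\gamma_*Y)\|\lessapprox\sigma|\varphi_1|n^{\varepsilon/2},\qquad\|\varphi\widetilde\gamma_*-\varphi_1\|_\infty\lessapprox\sigma\sqrt\kappa\,|\varphi_1|n^{\varepsilon/2}.$$

By minimality, $u=\widehat\gamma-\widetilde\gamma_*\in\Gamma$ satisfies $\|\Pi_Z(uY)\|\le2\|\Pi_Z(\widetilde\gamma_*Y)\|$. Apply (4.6) to $u$. The weighted term can be absorbed into the left side, because $9\tau\kappa|\nu|\le\frac12$. We obtain
$$\|\varphi\widehat\gamma/\varphi_1-1\|_\infty\lessapprox\sigma\sqrt\kappa\,n^{\varepsilon/2}.$$
Finally, $\max_l|W_l|\lessapprox\sigma$, so (A.1) gives $\|\widehat H/\varphi_1-H\|\lessapprox\sigma\sqrt\kappa\,n^{\varepsilon/2}$. Since $\|H\|\ge\frac12$, the lemma follows. ∎

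## 5. Conclusion

Blind deconvolution of generic time-limited channels is stable without a subspace model. Its optimal squared error exceeds the nonblind one by $K^{1/(M-1)+o(1)}$, and this rate is attainable in polynomial time.

Some questions remain. We have not determined the $K^{o(1)}$ factors or tested the estimator numerically. Our proof uses Gaussian sources and noise. The lower bound is a local minimax bound with unknown source spectrum, so a known spectrum, or use of the Gaussian prior on the channel, might allow a better rate.

## Appendix A. Toolbox

**Sampling.** If $P$ has frequencies in $[-2K,2K]$, then for any nodes
$$\tfrac12\|P\|\le\Big(\frac1n\sum_l|P(z_l)|^2\Big)^{1/2}\le\tfrac32\|P\|,\qquad\|P\|_\infty\le2\max_l|P(z_l)|. \tag{A.1}$$
Indeed, on a bin, the $L^2$ or sup norm of $P-P(z_l)$ is at most $2\pi/n$ times that of the derivative. Apply Bernstein's inequality and $2K\cdot2\pi/n<\frac12$.

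**Cell maxima.** If $F$ is a polynomial of degree at most $3K$, then
$$\sum_{I\in\mathcal I_T}\sup_I|F|^2\le CT\|F\|^2. \tag{A.2}$$
This follows from the submean inequality on discs of radius $1/(4T)$. The circular means of $|F|^2$ are at most $C\|F\|^2$ up to radius $1+1/K$.

**Gaussian polynomials.** With high probability, a Gaussian channel satisfies $\|H\|=1+o(1)$, $\max_k|h_k|\le C\sqrt{\log K/K}$, and $|H|\le C\sqrt{\log K}$ on $|z|\le1+1/K$. For fixed $T_0<K$, it also satisfies
$$\Big|\sum_{j>T_0}h_jz^{j-1}\Big|\le C\sqrt{T\log K/K}\;e^{-T_0/(2T)}+K^{-10}\qquad(z\in A_T,\text{ all }T). \tag{A.3}$$
These bounds follow from Gaussian tail estimates and a net of polynomial size.

**Matrix Gaussian series** [18]. For $d_1\times d_2$ matrices $A_i$ and independent standard real Gaussians $g_i$,
$$\mathbb P\Big(\Big\|\sum g_iA_i\Big\|\ge t\Big)\le(d_1+d_2)e^{-t^2/2v},\qquad v=\max\Big(\Big\|\sum A_iA_i^*\Big\|,\Big\|\sum A_i^*A_i\Big\|\Big). \tag{A.4}$$
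The complex case follows by separating real and imaginary parts.

**Decoupling.** Let $\Psi$ be complex $k$-linear, and let $W,W^1,\dots,W^k$ be i.i.d. centered circular Gaussian vectors. For any seminorm and $q\ge1$,
$$\mathbb E\|\Psi(W,\dots,W)\|^q\le k^{kq/2}\,\mathbb E\|\Psi(W^1,\dots,W^k)\|^q. \tag{A.5}$$
To see this, realize $W$ as $k^{-1/2}\sum W^i$. The differences $W^i-k^{-1/2}W$ are independent of $W$, and their joint law is invariant under a common phase. Hence $\mathbb E[\Psi(W^1,\dots,W^k)\mid W]=k^{-k/2}\Psi(W,\dots,W)$, and Jensen's inequality applies.

## Appendix B. Proof of Lemmas in Section 4

### B.1. Proof of Lemma 4.1

Rescale $H$ to have standard Gaussian taps, which does not change $U$. If $h^{(k)}_j$ denotes coefficient $j$ of $H^{(k)}$, then
$$h_j^{(k+1)}=h^{(k)}_j\Pi_k+h^{(k)}_{j+1}(\mathrm{Id}-\Pi_k).$$
Different values of $j$ use different orthogonal components. By induction, given $a_0,\dots,a_k$, the coefficients $h_1^{(k)},\dots,h^{(k)}_{K-1-k}$ are independent standard Gaussians. Hence, for $k\le K-2$,
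$$a_{k+1}=a_k+\xi_k,\qquad\xi_k\text{ conditionally standard Gaussian in }a_k^\perp .$$
In particular, $|a_k|^2$ is a sum of $M+(M-1)k$ independent standard exponentials.

Fix $z$ with $|z|\le1-1/(2T)$ and a unit row $u_0$. Put
$$u_{k+1}=u_kU_k(z),\qquad N_k=|u_k|^2,\qquad P_k=u_ka_k^*,\qquad\pi_k=|P_k|^2/|a_k|^2 .$$
Then
$$N_{k+1}=N_k-(1-|z|^2)\pi_k,\qquad P_{k+1}=zP_k+\omega_k,$$
where $\omega_k=u_k\xi_k^*$ is conditionally $\mathcal{CN}(0,N_k-\pi_k)$.

Let $k_0=\lceil TK^\varepsilon\rceil$. If $k_0\ge K-1$, the claim follows from $\|U\|\le1$, and the same is true for $T=T_*$. Otherwise put
$$c_k=(1-2\varepsilon)\theta/k,\qquad R_k=N_k-c_k|P_k|^2 .$$
Stop the process at the first $k\ge k_0$ with $c_k|a_k|^2>1-\varepsilon$. Stopping occurs with probability at most $Ke^{-cK^\varepsilon}$. Before stopping, $\varepsilon N_k\le R_k\le N_k$ and
$$R_{k+1}-R_k\le\pi_k\Big(\frac1k-\frac\varepsilon{2T}\Big)-c_{k+1}\Big(2\operatorname{Re}(\overline{zP_k}\,\omega_k)+|\omega_k|^2\Big).$$

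Fix $p=10/\varepsilon$. We use $(R_{k+1})_+^p\le R_k^p\exp(p(R_{k+1}-R_k)/R_k)$ and the identity
$$\mathbb E\,e^{-\alpha(2\operatorname{Re}\bar b\omega+|\omega|^2)}=\frac1{1+\alpha v}\exp\frac{\alpha^2|b|^2v}{1+\alpha v},\qquad\omega\sim\mathcal{CN}(0,v).$$
Here $\alpha=pc_{k+1}/R_k$, $b=zP_k$ and $v=N_k-\pi_k$. These satisfy
$$pc_{k+1}-\frac{p\pi_k}{kR_k}\le\alpha v\le\frac p{\varepsilon k},\qquad\alpha^2|b|^2v\le\frac{p^2\pi_k}{\varepsilon kR_k}.$$
Since $(1+x)^{-1}\le e^{-x+x^2}$ for $x\ge0$, we get
$$\mathbb E\big[(R_{k+1})_+^p\mid a_0,\dots,a_k\big]\le R_k^p\exp\Big(-pc_{k+1}+\frac{p^2}{\varepsilon^2k^2}+\frac{p\pi_k}{R_k}\Big(\frac{2+p/\varepsilon}k-\frac\varepsilon{2T}\Big)\Big).$$
The last bracket is negative for $k\ge k_0$. Iteration gives
$$\mathbb E[N_{K-1}^p;\text{ no stopping}]\le C(k_0/K)^{p\theta(1-2\varepsilon)} .$$
By Markov's inequality, $N_K\le N_{K-1}\prec(T/K)^\theta$ outside an event of probability $O(K^{-10})$.

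Take a union bound over $T$, the coordinate rows $u_0$, and a $K^{-2}$-net of points $z$. Since $U$ is $K$-Lipschitz on the disc, the bound extends to all $z$. ∎

### B.2. Proof of Lemma 4.2

Put $S=|H\wedge\partial H|$ and $d\lambda=S^2|H|^{-4}dA=\frac14\Delta\log|H|^2\,dA$.

Cover each cell by $O(1)$ discs of radius $1/(8T)$ centered in it. With high probability, $|H|\ge K^{-2}$ at all the centers and $|H|\le K$ on the doubled discs. Jensen's formula then gives $\lambda(I)\le C\log K$ for every cell.

Let $p=2(M-1)/(1+\varepsilon)$. By Hölder's inequality,
$$\Big(\int_I\frac S{|H|^4}\,dA\Big)^p=\Big(\int_I\frac{d\lambda}S\Big)^p\le\lambda(I)^{p-1}\int_I\frac{S^{2-p}}{|H|^4}\,dA .$$

For $z\in A_T$, we have $H(z)\sim\mathcal{CN}(0,v_0\mathrm{Id})$ with $v_0\asymp T/K$. Moreover, $\partial H(z)$ is a multiple of $H(z)$ plus an independent $\mathcal{CN}(0,v_1\mathrm{Id})$ vector. By Cauchy–Binet,
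$$v_0v_1=(MK)^{-2}\sum_{j<k}(k-j)^2|z|^{2(j+k-1)}\asymp T^4/K^2 .$$

So $S$ is the product of $|H|$ and the length of an independent Gaussian vector in $\mathbb C^{M-1}$. Since $p+2<2M$ and $p-2<2(M-1)$, the required negative moments are finite, and
$$\mathbb E\,\frac{S^{2-p}}{|H|^4}=Cv_0^{-1-p/2}v_1^{1-p/2}\le CK^pT^{2-2p}.$$
A cell has area $O(T^{-2})$, so $\mathbb E[b_I^p\lambda(I)^{1-p}]\le C$.

By Markov's inequality, with high probability, $\sum_{I\in\mathcal I_T}b_I^p\le TK^\varepsilon$ for all $T$. As $2/p=\theta(1+\varepsilon)$, the bound on the maximum follows. The bound on the sum follows from Hölder's inequality if $p\ge2$, and from $\|b\|_2\le\|b\|_p$ if $M=2$. ∎

### B.3. Proof of Lemma 4.3

The identity follows from $\iota=\mathcal{AB}+\mathcal X$.

For the estimates, let $X$ be a fixed matrix with column blocks $X_l$. Then $X\mathcal NF=\sum_lX_lW_lF_l$ is a Gaussian series. With $q=\lceil\log n\rceil$, (A.4) bounds the $L^q$ norm of $\|X\mathcal NF\|$ by
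$$\lessapprox\sigma\Big(\|X\|\max_l\|F_l\|+\Big\|\sum_l\|X_l\|_{\rm F}^2F_l^*F_l\Big\|^{1/2}\Big).$$
For a single column, the first term can be omitted, since the first variance in (A.4) is then at most its trace, which is the second.

Put $E=-\mathcal{BN}$ and $\delta=n^{-\varepsilon/2}$. Apply the bound with $X=\mathcal X$, using (I2), and with $X$ a row of $\varphi\mathcal B$, using (4.5). Together with (4.4), this gives in $L^q$
$$\|\mathcal{XN}F\|\lessapprox\sigma[F],\qquad\operatorname{row}(EF)\lessapprox\sigma\sqrt\kappa\,[F],\qquad[EF]\lessapprox\delta[F].$$
For a single column, the first and last bounds also hold with $\|\sqrt\nu\,\cdot\|$ in place of $[\cdot]$.

Iterate these bounds with independent copies of $W$, and then apply (A.5). For $k\le k_0=\lceil30/\varepsilon\rceil$, we obtain in $L^q$
$$\|\mathcal{XN}E^kF\|\lessapprox\sigma\delta^k[F],\qquad\operatorname{row}(E^{k+1}F)\lessapprox\sigma\sqrt\kappa\,\delta^k[F].$$
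By Markov's inequality, they also hold with probability at least $1-n^{-20}$.

Taking $F=\mathrm{Id}$, for which $[F]\le n$, gives $\|E^k\|\lessapprox n^{3/2}$ and $\|E^{k_0}\|\le\sigma\sqrt\kappa\,n^{-13}$. Hence $\mathrm{Id}-E$ is invertible, with inverse of norm at most $n^2$. In the expansion
$$\widetilde F=\sum_{k<k_0}E^kF+(\mathrm{Id}-E)^{-1}E^{k_0}F,$$
the last term has norm at most $\sigma\sqrt\kappa\,n^{-11}\|F\|$. It is negligible in all the claimed bounds, because $\|F\|\le\sqrt n\|\sqrt\nu F\|$, $|\varphi_l|\le n$ and $\|\mathcal N\|\lessapprox\sigma$. ∎

### B.4. Proof of Lemma 4.4

If $I$ contains all the nodes, then $\mathcal E_I=0$. Otherwise, take a Möbius map $x(\zeta)$ from $\mathbb T$ to the real line that sends the midpoints of the two gaps bounding $I$ to $0$ and $\infty$. By separation, we can arrange that $n^{-3}\le|x|\le n^3$ at the nodes, with $x>0$ exactly on $I$. Put
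$$q(x)=\prod_{|i|\le3\log_2n+1}(x+2^i)^k,\qquad\varrho=\frac{q(x)}{q(x)+q(-x)},\qquad k=\lceil11\log_3n\rceil .$$
For $x>0$ in this range, $|q(-x)/q(x)|\le3^{-k}$. Hence $|\varrho-1_I|\le n^{-10}$ at the nodes.

As a function of $\zeta$, $\varrho$ is a ratio $p_1/p_2$ of polynomials of degree at most $d_0=O(\log^2n)$. Both $\mathcal P$ and $\varrho\mathcal P$ lie in $\{P/p_2:\deg P<K+d_0\}$. This space has dimension at most $\dim\mathcal P+Md_0$.

Thus $Q\varrho(\mathrm{Id}-Q)$ has rank at most $Md_0$, and it is within $n^{-10}$ of $Q1_I(\mathrm{Id}-Q)$. At most $Md_0$ singular values of the latter exceed $n^{-10}$. ∎
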